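\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,bbm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{A Short Proof of the Lower Bound on Quantum Channel Coding Rate with Finite Blocklength Joint Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chung, Guha and Zheng gave a lower bound on $C_N/N$, the largest information rate of a pure-state classical-quantum channel when the receiver can measure only $N$ outputs jointly. Their proof rests on the random coding bound of Burnashev and Holevo, which is obtained by estimating the square root of a random Gram matrix. We give a short, self-contained proof of the same lower bound, with the same constants, for every $N$. The receiver tests the codewords one after another. The mean amplitude of a correct decision is then known exactly, by an identity of Lloyd, Giovannetti and Maccone, and we show that Bernoulli's inequality turns this identity into the full random coding bound. The proof needs no square-root measurement, typical subspace, quantum union bound or matrix inequality.
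\end{abstract}

\section{Background and Motivation}\label{sec:intro}

{\em How much of the capacity of a quantum channel is available to a receiver that can measure only $N$ outputs at a time?} For a channel with pure output states, the capacity is the largest von Neumann entropy of the average output~\cite{HJSWW}. Reaching it generally takes joint measurements on long blocks, and the rate $C_N/N$ attainable with blocks of length $N$ can be strictly larger than the single-symbol rate $C_1$. This effect is called {\em superadditivity}~\cite{Holevo,Sasaki}. The main theorem of Chung, Guha and Zheng~\cite{CGZ} quantifies it by a single-letter lower bound on $C_N/N$ that holds at every $N$.

The proof in~\cite{CGZ} combines Fano's inequality with a quoted result, the random coding bound of Burnashev and Holevo~\cite{BH,Holevo}. All of the quantum difficulty lies in that result. Burnashev and Holevo decode with the square-root measurement, and bound its error through $\Tr G^{1/2}$, where $G$ is the Gram operator of the code. They bound $G^{1/2}$ from below by two different polynomials in $G$ and compute the first two moments of $G$. They then choose the better polynomial separately on each eigenvector of the average output state.

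Later derivations cover mixed states as well. The shortest one known to us is due to Cheng~\cite{Cheng}, and it also improves the prefactor from $2$ to $1$. It uses the square-root measurement, a trace inequality for noncommutative quotients, concavity of the binary discrimination error, and the quantum Chernoff inequality~\cite{Audenaert}. Cheng and Liu~\cite{ChengLiu} obtain the random coding exponent for mixed states from an operator layer cake theorem.

A separate line of work decodes by a sequence of yes/no tests. The closest to the present paper is that of Lloyd, Giovannetti and Maccone~\cite{LGM,GLM}, who introduced this receiver and had the idea of averaging the {\em amplitude} of a correct decision over the random code. They project onto a typical subspace between tests and bound the mean amplitude through its binomial expansion. This proves that the capacity is achievable, but does not give the bound of~\cite{BH}. Sen~\cite{Sen} and Gao~\cite{Gao} analyze sequential decoding by quantum union bounds. Wilde, Guha, Tan and Lloyd~\cite{WGTL} remove the typical projection from the receiver for pure states, while keeping it in the analysis.

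In this paper, we use the receiver of~\cite{WGTL} and the averaging idea of~\cite{LGM}; neither is ours. Our contribution is the observation that the typical subspace can be dropped altogether if the mean amplitude is bounded one eigenvalue at a time, and that this yields exactly the Burnashev--Holevo bound. The theorem of~\cite{CGZ} then follows from one expectation and a few scalar inequalities. We have not found this derivation in the literature.

\section{Review of Concatenated Coding and Problem Statement}\label{sec:setup}

\subsection{Classical Input-Quantum Output Channel}

A pure-state classical-quantum (cq) channel $W:x\to\ket{\psi_x}$ assigns a unit vector in a Hilbert space $\Hil$ to each letter of a finite alphabet $\mathcal{X}$. We take $\Hil$ to be the span of these vectors. An input distribution $P_X$ gives the average output state
\begin{equation}\label{eq:rho}
\rho=\sum_{x\in\mathcal{X}}P_X(x)\ket{\psi_x}\bra{\psi_x},
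\end{equation}
and the Holevo capacity is $C=\max_{P_X}\Tr(-\rho\log\rho)$. Logarithms are natural.

A word $\bx=(x_1,\dots,x_N)$ is received as $\ket{\Psi_\bx}=\ket{\psi_{x_1}}\otimes\cdots\otimes\ket{\psi_{x_N}}$. A joint measurement is a POVM, that is, a family $\{\Pi_k\}$ of positive operators on $\Hil^{\otimes N}$ that sum to $\id$. It returns $k$ with probability $\bra{\Psi_\bx}\Pi_k\ket{\Psi_\bx}$.

\subsection{Concatenated Coding and the Quantity $C_N$}

A fixed joint measurement turns $N$ uses of $W$ into a classical {\em superchannel}, with input $X^N$ and output $K$. In a concatenated scheme~\cite{Forney,CGZ}, an unrestricted classical outer code operates over this superchannel and attains its mutual information. The best rate per use of $W$ is therefore $C_N/N$, where
\begin{equation}\label{eq:CN}
C_N=\max_{P_{X^N}}\max_{\{\Pi_k\}}I(X^N;K).
\end{equation}

An {\em inner code} of size $M$ consists of words $\bx_1,\dots,\bx_M\in\mathcal{X}^N$, not necessarily distinct, and a POVM $\{\Pi_0,\Pi_1,\dots,\Pi_M\}$. The outcome $0$ declares a failure. The average error probability of the code is
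\begin{equation}
p_e=\frac1M\sum_{j=1}^M(1-p_{j|j}),\qquad p_{k|j}=\bra{\Psi_{\bx_j}}\Pi_k\ket{\Psi_{\bx_j}}.
\end{equation}

\subsection{Organization of the Paper}

Section~\ref{sec:bound} states the lower bound on $C_N/N$, and Section~\ref{sec:proof} contains its complete proof. Section~\ref{sec:disc} compares the proof with earlier ones and records a sharper bound that comes from the same computation.

\section{A Lower Bound on $C_N$}\label{sec:bound}

The following is Theorem~1 of~\cite{CGZ}.

\begin{thm}\label{thm:main}
{\it For every pure-state cq channel and every integer $N\geq1$,
\begin{equation}\label{eq:main}
\frac{C_N}{N}\geq\max_{R\geq0}\left(\left(1-2e^{-NE(R)}\right)R-\frac{\log2}{N}\right),
\end{equation}
where, with $\rho$ as in~\eqref{eq:rho},}
\begin{equation}\label{eq:ER}
E(R)=\max_{0\leq s\leq1}\left(\max_{P_X}\left(-\log\Tr\rho^{1+s}\right)-sR\right).
\end{equation}
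\end{thm}

\begin{remark}
At $s=0$ the function $-\log\Tr\rho^{1+s}$ vanishes and has derivative $\Tr(-\rho\log\rho)$. Hence $E(R)>0$ for $R<C$, and the right side of~\eqref{eq:main} tends to $C$ as $N\to\infty$. The blocklength estimates of~\cite{CGZ} for cq channels, including those for binary phase shift keying, are obtained there by evaluating~\eqref{eq:main} at suitable rates.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first construct an inner code with small error probability, and then convert its error probability into mutual information.

\subsection{Average Probability of Error of the Sequential Receiver}

The statement of the next lemma is that of Burnashev and Holevo~\cite{BH}. We prove it from scratch, with the convention $0^0=1$.

\begin{lem}\label{lem:code}
{\it For every $P_X$, every $s\in[0,1]$ and all integers $N,M\geq1$, some inner code of length $N$ and size $M$ has}
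\begin{equation}\label{eq:pe}
p_e\leq2(M-1)^s\left(\Tr\rho^{1+s}\right)^N.
\end{equation}
\end{lem}

\begin{IEEEproof}
Draw all letters of $\bx_1,\dots,\bx_M$ independently from $P_X$. The projectors $Q_j=\ket{\Psi_{\bx_j}}\bra{\Psi_{\bx_j}}$ are then independent, and each has mean $\sigma:=\rho^{\otimes N}$.

The receiver measures $\{Q_j,\id-Q_j\}$ for $j=1,\dots,M$ in turn. It outputs the first $j$ at which the result is $Q_j$, or $0$ if there is none. With $T_0=\id$ and $T_j=(\id-Q_j)T_{j-1}$, its POVM is
\[
\Pi_j=T_{j-1}^\dagger Q_jT_{j-1}\quad(1\leq j\leq M),\qquad\Pi_0=T_M^\dagger T_M.
\]
These positive operators sum to $\id$ because $\Pi_j=T_{j-1}^\dagger T_{j-1}-T_j^\dagger T_j$. Since $Q_j$ has rank one, $p_{j|j}=|a_j|^2$, where
\[
a_j=\bra{\Psi_{\bx_j}}T_{j-1}\ket{\Psi_{\bx_j}}=\Tr\big[Q_j(\id-Q_{j-1})\cdots(\id-Q_1)\big].
\]

The factors in this trace are independent, so the expectation replaces each by its mean. Writing $\lambda_i\in[0,1]$ for the eigenvalues of $\sigma$, we get
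\begin{equation}\label{eq:key}
\Ex a_j=\Tr\big[\sigma(\id-\sigma)^{j-1}\big]=\sum_i\lambda_i(1-\lambda_i)^{j-1}.
\end{equation}
For $\lambda\in[0,1]$ and $1\le j\leq M$, Bernoulli's inequality gives
\begin{equation}\label{eq:scalar}
1-(1-\lambda)^{j-1}\leq\min\{1,(M-1)\lambda\}\leq(M-1)^s\lambda^s.
\end{equation}
Also $1-|a|^2\leq2(1-\operatorname{Re}a)$ for every complex $a$, because $|1-a|^2\geq0$. Using $\sum_i\lambda_i=1$, we conclude that
\begin{align*}
\Ex[1-p_{j|j}]&\leq2\sum_i\lambda_i\left(1-(1-\lambda_i)^{j-1}\right)\\
&\leq2(M-1)^s\Tr\sigma^{1+s}.
\end{align*}
Finally, $\Tr\sigma^{1+s}=(\Tr\rho^{1+s})^N$. Averaging over $j$ shows that $\Ex p_e$ obeys~\eqref{eq:pe}, and so does $p_e$ for at least one code.
\end{IEEEproof}

\subsection{Mutual Information of the Superchannel}

This step is Fano's inequality, used as in~\cite{Forney,CGZ}. Given an inner code, let $J$ be uniform on $\{1,\dots,M\}$, send $X^N=\bx_J$, and let $Z$ indicate the event $K\neq J$. When $Z=0$, the output $K$ determines $J$, so
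\[
H(J|K)\leq H(Z)+H(J|K,Z)\leq\log2+p_e\log M.
\]
Since $J\to X^N\to K$ is a Markov chain,
\begin{equation}\label{eq:fano}
C_N\geq I(X^N;K)\geq I(J;K)\geq(1-p_e)\log M-\log2.
\end{equation}

Now fix $R\geq0$, choose $s$ and $P_X$ attaining~\eqref{eq:ER}, and set $M=\lceil e^{NR}\rceil$. As $M-1\leq e^{NR}$, Lemma~\ref{lem:code} gives a code with $p_e\leq2e^{-NE(R)}$. As $\log M\geq NR\geq0$ and $p_e\leq1$, inequality~\eqref{eq:fano} gives
\[
C_N\geq(1-p_e)NR-\log2\geq\left(1-2e^{-NE(R)}\right)NR-\log2.
\]
Dividing by $N$ and maximizing over $R$ proves Theorem~\ref{thm:main}.\hfill\IEEEQED

\section{Discussions}\label{sec:disc}

The square-root measurement depends nonlinearly on the codewords. For this reason the proofs in~\cite{BH,Cheng} must pass through matrix inequalities before they can average over the code. The amplitude $a_j$ is affine in each codeword projector, so its mean~\eqref{eq:key} is exact, and every estimate that follows concerns numbers. The same averaging of independent projections is familiar from the randomized Kaczmarz method~\cite{GR}.

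Identity~\eqref{eq:key} is the identity of~\cite{LGM} with the typical projector deleted. In~\cite{LGM,GLM} the power is expanded binomially and the higher terms are bounded in absolute value. That estimate requires {\em every} eigenvalue to be much smaller than $1/M$, which is what the typical projector ensures. Inequality~\eqref{eq:scalar}, whose second half is Gallager's usual device~\cite{Gallager}, shows that large eigenvalues need not be removed: each one lowers the mean amplitude by at most its own weight $\lambda_i$.

The same computation gives somewhat more than Theorem~\ref{thm:main}. Summing the geometric series in~\eqref{eq:key} yields
\[
\sum_{j=1}^M\Ex a_j=D_M:=\sum_i\left(1-(1-\lambda_i)^M\right),
\]
which is the expected number of distinct values among $M$ independent draws from the distribution $(\lambda_i)$. By the Cauchy--Schwarz inequality, $\Ex[1-p_e]\geq(D_M/M)^2$. Hence~\eqref{eq:fano} gives, for every $P_X$ and $M$,
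\begin{equation}\label{eq:sharp}
C_N\geq\left(\frac{D_M}{M}\right)^2\log M-\log2.
\end{equation}
To compare this with~\eqref{eq:main}, use $1-y^2\leq2(1-y)$ and average the bound $1-(1-\lambda)^{j-1}\leq\min\{1,(j-1)\lambda\}$ over $j$. The result is
\[
1-\left(\frac{D_M}{M}\right)^2\leq\sum_i\lambda_i\min\{2,(M-1)\lambda_i\}.
\]
The right side is the estimate that Burnashev and Holevo reach before they introduce $s$, and it is at most the right side of~\eqref{eq:pe}. Thus~\eqref{eq:sharp}, optimized over $P_X$ and $M$, is never weaker than~\eqref{eq:main}.

Finiteness of $\mathcal{X}$ was used only to ensure that the maxima are attained. With suprema in their place, the proof applies to any measurable family of unit vectors in a separable Hilbert space, such as coherent states. For these states, the receiver in Lemma~\ref{lem:code} is the ``vacuum-or-not'' receiver of~\cite{WGTL}, which therefore meets the bound~\eqref{eq:pe} on average over the code. Purity of the outputs, on the other hand, is essential to our argument, because it makes each test projector equal to the state being tested. For mixed outputs, or for the prefactor $1$ in~\eqref{eq:pe}, one should turn to~\cite{Cheng,ChengLiu}.

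\end{document}
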